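\documentclass[10pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}

\title[A short proof of centered reduction]{A short proof that symplectic toric orbifolds are centered reductions of products of weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marinkovi\'c and Pabiniak showed that each compact symplectic toric orbifold can be obtained by reducing a product of weighted projective spaces at a level through its central fiber. We give a short proof. The recursive analysis of the moment polytope is replaced by one gradient equation, whose limit yields both the central point of the polytope and the weights of all the factors. The decomposition of the polytope into monotone ones follows as well.
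\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{section introduction}

Let $\M$ be a compact {\bf symplectic toric orbifold}: a compact connected symplectic orbifold of dimension $2n$ on which $T^n=\R^n/2\pi\Z^n$ acts effectively, with a moment map $\mu\colon\M\to\R^n$. By the work of Delzant \cite{Delzant} and of Lerman and Tolman \cite{LT}, $\M$ is determined by the simple rational polytope $\mu(\M)$ together with a positive integer for each facet.

By a {\bf labeled polytope} we mean a compact convex rational polytope of full dimension, simple or not, whose facets carry positive integers. We write it, with one inequality per facet, as
\begin{equation}\label{polytope}
\Delta=\{x\in\R^n \mid \langle x,v_i\rangle\leq\lambda_i,\ i=1,\ldots,d\},
\end{equation}
where $v_i\in\Z^n$ is the primitive outward normal multiplied by the label. We call the distinct numbers among the $\lambda_i$ the {\bf levels} of $\Delta$. For a level $c$ we put
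$$S_c=\{i\mid \lambda_i\leq c\},\qquad V_c=\operatorname{span}\{v_i\mid i\in S_c\}.$$
The levels depend on the position of the origin. If there is only one, $\Delta$ is {\bf monotone}.

Marinkovi\'c and Pabiniak \cite{MP} single out a point of $\Delta$ by a {\bf shrinking procedure}. The hyperplanes $\langle x,v_i\rangle=\lambda_i-t$ advance with the time $t$, and each of them halts once it contains the whole polytope $\Delta^t$ cut out at that moment (see Remark \ref{remark halting}). Eventually one point is left. If it is $0$, then $\Delta$ is {\bf centered at the origin}. Their first theorem takes the following form.

\begin{theorem}[{\cite[Theorem 1.1]{MP}}]\label{theorem polytope}
Let $\Delta$ be a labeled polytope centered at the origin. Then there are monotone labeled polytopes $Q_c\subset V_c$, one for each level $c$, such that
$$\Delta=\bigcap_c\,(Q_c\times V_c^\perp).$$
Moreover $\dim Q_c=\dim V_c$ is the codimension of $\Delta^c$.
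\end{theorem}

Given coprime positive integers $m_1,\ldots,m_k$ and a number $c>0$, the {\bf weighted projective space} $\CP(m_1,\ldots,m_k)$ is the symplectic quotient of the ellipsoid
\begin{equation}\label{ellipsoid}
\Big\{z\in\C^k \ \Big|\ \sum_j m_j\big(c-\tfrac12|z_j|^2\big)=0\Big\}
\end{equation}
by the circle acting with weights $m_j$. The number $c$ only scales the symplectic form. The {\bf central fiber} is the image of the torus $\frac12|z_1|^2=\cdots=\frac12|z_k|^2=c$. For a product of such spaces one takes the product of these fibers.

\begin{definition}
A symplectic reduction of a product of weighted projective spaces is {\bf centered} if the level set being divided contains the central fiber.
\end{definition}

Our aim is a short proof of the main result of \cite{MP}.

\begin{theorem}[{\cite[Theorem 1.4]{MP}}]\label{theorem reduction}
Let $\M$ be a compact symplectic toric orbifold. Then there is a product of weighted projective spaces having a centered reduction equivariantly symplectomorphic to $\M$.
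\end{theorem}

For monotone manifolds this is due to Abreu and Macarini \cite{AM}. They observed that a relation $\sum m_iv_i=0$ with positive integer coefficients allows one to reduce in stages, passing through a weighted projective space. The general case needs several relations. In \cite{MP} they are obtained by following the shrinking procedure through its dimension drops, splitting $\R^n$ accordingly, proving that two families of auxiliary polytopes are compact, and using the completeness of their fans.

None of these steps is needed. Put $\ell_i(x)=\lambda_i-\langle x,v_i\rangle$. At a minimum point of $\sum_i\ell_i^{1-s}$ one has $\sum_i\ell_i^{-s}v_i=0$. As $s\to\infty$, the terms with larger $\ell_i$ become negligible next to those with smaller $\ell_i$, and so this one equation gives a positive relation on every set $S_c$ (Lemma \ref{lemma main}). These relations are the weights of the factors. The argument uses only calculus and linear algebra, and the only toric input for Theorem \ref{theorem reduction} is the Lerman--Tolman description of $\M$ as a reduction of $\C^d$.

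The ingredients have a history. The conclusion of Lemma \ref{lemma main} is a version of Kohlberg's criterion \cite{Kohlberg} for the nucleolus of a cooperative game. The functions $\sum_i\ell_i^{1-s}$ were used by Mo and Walrand \cite{MW} to approximate max-min fair allocations; see \cite{AbSS} for an exponential variant. In toric geometry the same central point is constructed recursively by Fukaya, Oh, Ohta and Ono \cite[Section 9]{FOOO} and by Judd and Rietsch \cite{JR}, where it is the valuation of the positive critical point of a Laurent polynomial. Finding positive critical points by minimization is an idea that appears in Iritani's proof of \cite[Proposition 12.3]{NNU} and in \cite{Galkin}. The use of redundant inequalities and of reduction in stages follows \cite{AM,WW,MP}. Our contribution is to read all the weights off the gradient equation and pass from there directly to the reduction.

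{\bf Organization.} Section \ref{section minimization} proves Lemma \ref{lemma main}. Section \ref{section polytope} identifies its point with the end of the shrinking procedure and proves Theorem \ref{theorem polytope}. Section \ref{section reduction} proves Theorem \ref{theorem reduction}; that proof does not use Section \ref{section polytope}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimization procedure}\label{section minimization}

\begin{definition}
A labeled polytope \eqref{polytope} is {\bf balanced} if each level $c$ is positive and admits coprime positive integers $m_{c,i}$, $i\in S_c$, with
\begin{equation}\label{relation}
\sum_{i\in S_c}m_{c,i}\,v_i=0.
\end{equation}
\end{definition}

\begin{lem}\label{lemma main}
Every labeled polytope has a balanced translate.
\end{lem}

\begin{proof}
For an integer $s\geq2$, the function $\sum_i\ell_i^{1-s}$ on the interior of $\Delta$ tends to infinity at the boundary. It therefore has a minimum point $x_s$, and its gradient vanishes there:
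\begin{equation}\label{gradient}
\sum_{i=1}^d\ell_i(x_s)^{-s}\,v_i=0.
\end{equation}
Pass to a subsequence along which $x_s$ converges, and translate the limit to the origin. Then $\ell_i(x_s)\to\lambda_i\geq0$.

Fix a level $c$, and choose $b>c$ below all the larger levels. Multiplying \eqref{gradient} by $b^s$ gives a relation with coefficients $(b/\ell_i(x_s))^s$. These tend to $\infty$ for $i\in S_c$ and to $0$ for $i\notin S_c$. Thus the vectors $w_s\in\R^{S_c}$ formed by the coefficients with $i\in S_c$ satisfy $L(w_s)\to0$, where
$$L\colon\R^{S_c}\to\R^n,\qquad L(e_i)=v_i.$$
Since $L$ is injective on $(\ker L)^\perp$, the distance from $w_s$ to $\ker L$ tends to $0$. Hence $\ker L$ contains a vector with positive entries. Rational points are dense in $\ker L$, so it contains one whose entries are coprime positive integers. This is \eqref{relation}. Finally, at any interior point $x$ of $\Delta$,
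$$0<\sum_{i\in S_c}m_{c,i}\,\ell_i(x)=\sum_{i\in S_c}m_{c,i}\,\lambda_i,$$
and therefore $c>0$.
\end{proof}

\begin{example}\label{example prism}
Let $\Delta\subset\R^3$ be given by
$$|x_1|\leq2,\qquad |x_2|\leq2,\qquad x_1+x_2\leq3,\qquad |x_3|\leq4,$$
with all labels equal to $1$. Order the normals as $e_1,-e_1,e_2,-e_2,e_1+e_2,e_3,-e_3$. The levels are $2,3,4$, and $\Delta$ is balanced, with coefficients $(1,1,1,1)$, $(1,2,1,2,1)$ and $(1,2,1,2,1,1,1)$. Section \ref{section reduction} will exhibit the corresponding manifold as a centered reduction of
$$\CP^3\times\CP(1,2,1,2,1)\times\CP(1,2,1,2,1,1,1).$$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{theorem polytope}}\label{section polytope}

We first compare the two ways of placing the origin. It is convenient to let the shrinking procedure run until every hyperplane has halted.

\begin{prop}\label{prop center}
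A labeled polytope is balanced if and only if it is centered at the origin. In that case $\Delta^c$ spans $V_c^\perp$ for each level $c$.
\end{prop}

\begin{proof}
Let $\Delta$ be balanced. We claim that the $i$-th hyperplane halts exactly at the time $\lambda_i$, when it reaches the origin. Let $c$ be a level, and assume the claim for the hyperplanes with $\lambda_i<c$. Before the time $c$ the polytope contains the origin and the other hyperplanes miss it, so none of them halts. At the time $c$ we have $\langle x,v_i\rangle\leq0$ for all $x\in\Delta^c$ and $i\in S_c$, and \eqref{relation} turns these inequalities into equalities. So the hyperplanes with $\lambda_i=c$ halt, which proves the claim. The inequalities with $\lambda_i>c$ are still strict at the origin, so $\Delta^c$ is a neighborhood of $0$ in $V_c^\perp$. For the largest level $V_c=\R^n$, and thus the procedure ends at $0$.

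Conversely, let $\Delta$ be centered at the origin. By Lemma \ref{lemma main} some translate $\Delta-p$ is balanced, hence also centered at the origin. Shrinking commutes with translations, so $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem polytope}]
By Proposition \ref{prop center}, $\Delta$ is balanced. Put
$$Q_c=\{x\in V_c\mid\langle x,v_i\rangle\leq c,\ i\in S_c\}.$$
By \eqref{relation}, the functions $\langle x,v_i\rangle$, $i\in S_c$, are also bounded below on $Q_c$, so $Q_c$ is compact. As $c>0$, it has full dimension in $V_c$. After superfluous inequalities are discarded, it is a monotone labeled polytope for the lattice $V_c\cap\Z^n$. The intersection of the sets $Q_c\times V_c^\perp$ is defined by the inequalities $\langle x,v_i\rangle\leq c$ with $c\geq\lambda_i$. For each $i$ the strongest of these is $\langle x,v_i\rangle\leq\lambda_i$, so the intersection is $\Delta$, with its labels. The assertion on dimensions is part of Proposition \ref{prop center}.
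\end{proof}

\begin{remark}\label{remark halting}
The formal definition in \cite[Section 2]{MP} halts hyperplanes only at times when the dimension drops. One must also allow a halt without a drop. In Example \ref{example prism} the third inequality becomes an equality on the segment $\Delta^3$, and moving it further would leave the empty set. Whenever this does not occur, the two definitions agree. The levels before the last drop are then the earlier drop times, which give the cylinders in \cite[Theorem 1.1]{MP}, and the remaining levels give the $n$-dimensional polytopes there.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centered symplectic reduction}\label{section reduction}

Let $\Delta=\mu(\M)$. Consider any finite list of inequalities $\langle x,v_a\rangle\leq\lambda_a$, $a\in A$, with $v_a\in\Z^n$, which defines $\Delta$. The map $e_a\mapsto v_a$ induces a surjection $T^A\to T^n$; let $K_A$ be its kernel. The torus $T^A$ acts on $\C^A$ with moment map $(\lambda_a-\frac12|z_a|^2)_{a\in A}$. The zero level of the induced moment map of $K_A$ is
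$$Z_A=\big\{z\in\C^A \ \big|\ \text{for some $x\in\Delta$, }\ \tfrac12|z_a|^2=\lambda_a-\langle x,v_a\rangle\ \text{ for all }a\in A\big\}.$$
The point $x$ is determined by $z$, and it is the moment map of $T^n=T^A/K_A$ on $Z_A/K_A$. We use the following theorem of Lerman and Tolman \cite{LT}: if $D$ is the list \eqref{polytope} of facet inequalities, then $K_D$ acts on $Z_D$ with finite stabilizers, and $Z_D/K_D$ is equivariantly symplectomorphic to $\M$, with $x$ corresponding to $\mu$.

The next fact is well known. We include its proof.

\begin{lem}\label{lemma redundant}
The same holds for $A=D\sqcup E$, if each inequality in $E$ is strict on $\Delta$.
\end{lem}

\begin{proof}
The coordinates $z_a$, $a\in E$, do not vanish on $Z_A$. Let $Y\subset Z_A$ be the set where they are real and positive. On $Y$ they are smooth functions of $x$, so forgetting them is a $T^D$-equivariant diffeomorphism $Y\to Z_D$. It preserves $x$, and it preserves the restricted symplectic forms because $dz_a\wedge d\bar z_a=0$ for real $z_a$. Since $T^D\to T^n$ is onto, so is the projection $K_A\to T^E$, and the kernel of this projection is $K_D$. Hence $Z_A=K_A\times_{K_D}Y$. It follows that $Z_A/K_A=Y/K_D=Z_D/K_D$, with the same stabilizers.
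\end{proof}

\subsection{Proof of Theorem \ref{theorem reduction}}

By Lemma \ref{lemma main} we can add a constant to $\mu$ so that $\Delta$ is balanced. Take the list
$$\langle x,v_i\rangle\leq c,\qquad (c,i)\in A=\{(c,i)\mid c\text{ a level},\ i\in S_c\}.$$
The pairs with $c=\lambda_i$ are the facet inequalities, and all the others are strict on $\Delta$. So $\M=Z_A/K_A$ by Lemma \ref{lemma redundant}.

Write $\C^A=\prod_c\C^{S_c}$. Let $H\subset T^A$ be the product of the circles which act on the factors $\C^{S_c}$ with weights $m_{c,i}$. The relations \eqref{relation} say that $H\subset K_A$. The zero level of $H$ is a product of ellipsoids \eqref{ellipsoid}, so the reduction of $\C^A$ by $H$ is
$$W=\prod_c\CP\big((m_{c,i})_{i\in S_c}\big).$$
By reduction in stages, $\M$ is the reduction of $W$ by $K_A/H$, with level set $Z_A/H$. The central fiber of $W$ is the image of the torus
$$\big\{z\in\C^A\ \big|\ \tfrac12|z_{c,i}|^2=c\ \text{ for all }(c,i)\in A\big\},$$
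and this torus is precisely the part of $Z_A$ where $x=0$. So the reduction is centered, and the central fiber of $W$ is the preimage of $\mu^{-1}(0)$. \qed

\begin{remark}
As in \cite{MP}, the group by which we reduce may be disconnected. One extra factor $\CP^n$ makes it a torus. Indeed, add to $A$ the inequalities with normals $-e_1,\ldots,-e_n,e_1+\cdots+e_n$ and a common large right-hand side, and add the corresponding diagonal circle to $H$. The $v_a$ then generate $\Z^n$, so $K_A$ is connected.
\end{remark}

\subsection{Non-displaceability}

By Proposition \ref{prop center}, the fiber $\mu^{-1}(0)$ above is the one that \cite{MP} call the central fiber of $\M$. Their application to non-displaceability \cite[Section 4.2]{MP} therefore goes through unchanged. A Hamiltonian diffeomorphism displacing $\mu^{-1}(0)$ would lift, as in \cite[Section 3]{AM}, to one displacing the central fiber of $W$. They exclude this by the Floer-theoretic results of \cite{CP,GW,Woodward}. We have nothing to add to that step, which plays no part in the proofs of Theorems \ref{theorem polytope} and \ref{theorem reduction}.

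\end{document}
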